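\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\VV}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\1}{\mathbf 1}
\newcommand{\Asl}{\operatorname{Asl}_\alpha}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[Linear response in the aging dynamics of the REM]{Linear response and the fluctuation-dissipation theorem in the aging dynamics of the REM}
\author{Claude}
\date{Autonomous unpublished manuscript}

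\begin{abstract}
We compute the linear response of the Random Energy Model evolving under Metropolis or heat-bath dynamics, on the exponential time scales on which it ages. Although the system is far from equilibrium, the response of a spin and its two-time correlation function obey the fluctuation-dissipation theorem at the temperature of the bath. For rugged observables the theorem fails, and the fluctuation-dissipation ratio is the ratio of the two times. This establishes for the REM a conjecture of Junier and Kurchan, and shows that its aging regime has no effective temperature common to all observables. The statement on spins is proved along a set of system sizes of density one. The proof reduces the dynamics to a trap model accurately enough to differentiate in the field. It then uses a cavity argument to show that the barrier guarding a typical trap lies at a sub-extensive distance from it.
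\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

In the laboratory, the aging of a spin glass is seen in its response to a small magnetic field: the longer a sample has waited after a quench, the more slowly it reacts. Bouchaud's trap model \cite{Bou92}, \cite{BD95} was devised to explain such measurements. Much of the theory concerns the relation between this response and the two-time correlation function. At equilibrium the two are tied by the \emph{fluctuation-dissipation theorem} (FDT). In the aging solutions of mean-field theory the FDT fails, and the way it fails defines an \emph{effective temperature} \cite{CK93}, \cite{CKP97}.

The derivation of trap models from microscopic dynamics has so far concentrated on correlation functions. The arcsine law was first obtained for the Random Hopping dynamics of Derrida's Random Energy Model (REM) \cite{De81}, in \cite{BBG03} and \cite{BC08}, and then for that of $p$-spin models \cite{BBC08}, \cite{BG13}. Metropolis dynamics was treated by Gayrard \cite{G14} for a truncated REM. For the full REM, \v Cern\'y and Wassmer \cite{CW17} proved convergence of a clock process, and Gayrard \cite{G19} proved the arcsine law for the probability of finding the system in the same state at two times. Rigorous results on response functions exist in other settings, such as equilibrium \cite{DD10} and spherical models on time scales that do not grow with the volume \cite{DGM07}. To our knowledge there is none for the activated aging of a spin glass.

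Here the trap model is of no help by itself, because it does not say how a field acts on the barriers. A one-parameter family of choices is compatible with detailed balance. All have the same correlation function, and each has a different response \cite{BD95}, \cite{FS02}, \cite{Ri03}. Only the microscopic dynamics can select one of them. From simulations of number partitioning and a heuristic argument, Junier and Kurchan \cite{JK04} conjectured the following answer. In any microscopic realization of the trap model, observables that vary smoothly in configuration space obey the equilibrium FDT, \emph{even in the aging regime}. They also found that certain rugged observables violate it in a specific way.

In the present paper we prove both statements for the REM, without truncation, under the two classical Glauber dynamics. The first one is obtained outside a set of system sizes of density zero.

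\subsection{The setting}\label{S1.1}

Let $\VV_n=\{-1,1\}^n$, and write $x\sim y$ if $x$ and $y$ differ in one coordinate. The random environment is a family $(g(x),x\in\VV_n)$ of independent standard Gaussian variables, with law $\P$ and expectation $\E$. At inverse temperature $\beta>0$, the Hamiltonian and Boltzmann weights of the REM are
\[
H_n(x)=-\sqrt n\,g(x),\qquad \tau(x)=e^{-\beta H_n(x)} .
\]
The process $(X_n(t),t\ge0)$ starts from the uniform distribution and jumps from $x$ to $y\sim x$ at rate $\Gamma(\tau(x),\tau(y))/\tau(x)$, where
\begin{equation}\label{Gamma}
\Gamma(u,v)=\min(u,v)\ \ \text{(Metropolis)}\qquad\text{or}\qquad \Gamma(u,v)=\frac{uv}{u+v}\ \ \text{(heat-bath)}.
\end{equation}
We write $P$ and $E$ for probabilities and expectations in a fixed environment.

Throughout the paper we fix $\alpha$ and a time scale $c_n$ such that
\begin{equation}\label{scale}
0<\alpha<1,\qquad \alpha\beta<\sqrt{2\log2},\qquad \log c_n=\alpha\beta^2n+O(\log n).
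\end{equation}
This is the domain of \cite{G14} and \cite{G19}, where $\alpha\beta$ is written $\sqrt{2\varepsilon\log 2}$ with $0<\varepsilon<1$. The factor $1/n$ in the rates of those papers can be absorbed in $c_n$. The arcsine distribution function is
\[
\Asl(u)=\frac{\sin\alpha\pi}{\pi}\int_0^uv^{\alpha-1}(1-v)^{-\alpha}\,dv,\qquad 0\le u\le1 .
\]

An \emph{observable} is a function $A:\VV_n\to\{-1,1\}$. Given $0<s<t$, let $X_n^h$ be the process that evolves with the Hamiltonian $H_n$ until time $c_ns$, and with $H_n-hA$ afterwards. The correlation function and the (integrated) response function of $A$ are
\begin{equation}\label{defs}
\CC^A_n(t,s)=E\big[A(X_n(c_ns))\,A(X_n(c_nt))\big],\qquad
\chi^A_n(t,s)=\frac{d}{dh}\Big|_{h=0}E\big[A(X^h_n(c_nt))\big].
\end{equation}
If the process were started in equilibrium, the FDT would give $\chi_n^A=\beta(1-\CC_n^A)$. When these functions have limits $\CC$ and $\chi$, the departure from the FDT is measured by the \emph{fluctuation-dissipation ratio} $\mathcal X$, defined through
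\[
-\partial_s\chi(t,s)=\beta\,\mathcal X(t,s)\,\partial_s\CC(t,s).
\]
The effective temperature is $1/(\beta\mathcal X)$.

\subsection{Results}\label{S1.2}

Call an observable \emph{smooth} if it depends on at most $n^{0.1}$ spins and has mean zero under the uniform distribution. The basic example is a spin, $A(x)=x_i$.

\begin{theorem}[Smooth observables]\label{T1}
Assume \eqref{scale}, and consider either of the dynamics \eqref{Gamma}. There is a deterministic set $\NN$ of integers, with $|\{1,\dots,N\}\setminus\NN|=O(N^{0.97})$, such that for all $0<s<t$, as $n\to\infty$ in $\NN$,
\begin{align*}
\sup_{A\text{ smooth}}\ \E\,\big|\CC_n^A(t,s)-\Asl(s/t)\big|&\to0,\\
\sup_{A\text{ smooth}}\ \E\,\big|\chi_n^A(t,s)-\beta\big(1-\Asl(s/t)\big)\big|&\to0 .
\end{align*}
\end{theorem}

Averaging over the spins gives the two functions that are usually measured: the mean overlap $\CC_n=n^{-1}\sum_i\CC_n^{x_i}$ and the local susceptibility $\chi_n=n^{-1}\sum_i\chi_n^{x_i}$.

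\begin{corollary}[FDT in the aging regime]\label{C1}
For all $0<s<t$, in $L^1(\P)$ as $n\to\infty$ in $\NN$,
\[
\CC_n(t,s)\to\Asl(s/t)\qquad\text{and}\qquad\chi_n(t,s)-\beta\big(1-\CC_n(t,s)\big)\to0 .
\]
\end{corollary}

Thus time translation invariance is broken, and yet $\mathcal X\equiv1$. By linearity, the magnetization left at time $c_nt$ by a field applied during $[c_ns_1,c_ns_2]$ is asymptotically $\beta(\Asl(s_2/t)-\Asl(s_1/t))$ per unit field. This derives from a microscopic dynamics the arcsine decay of the remanent magnetization proposed in \cite{Bou92}, \cite{BD95}.

A typical function on the cube is far from smooth, and it responds differently.

\begin{theorem}[Rugged observables]\label{T2}
Assume \eqref{scale}, and consider either of the dynamics \eqref{Gamma}. Let $(A(x),x\in\VV_n)$ be independent symmetric signs, independent of the environment. For all $0<s<t$, as $n\to\infty$, in $L^1$ with respect to the joint law of $g$ and $A$,
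\[
\CC_n^A(t,s)\to\Asl(s/t)\qquad\text{and}\qquad \chi_n^A(t,s)\to\beta\int_{s/t}^1u\,d\Asl(u).
\]
\end{theorem}

Here $\mathcal X(t,s)=s/t$. Two observables with the same correlation function therefore have different fluctuation-dissipation ratios, and no single effective temperature describes the activated regime. As $s/t\to0$ the response of a rugged observable tends to $\alpha\beta$, which is the slope of the entropy of the REM at the energy of the traps being visited. One might have taken this slope for the inverse effective temperature of the system. Theorem \ref{T1} shows that the spins do not see it.

\begin{remark}
We expect Theorem \ref{T1} to hold along all integers, but we do not prove this. The set $\NN$ enters only through Theorem \ref{Tbar}. Everything else holds for all $n$. The numerical exponents used in the paper are chosen for convenience and are not optimal.
\end{remark}

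Let us explain the mechanism. A deep trap $z$ is entered at a rate proportional to a capacity $F(z)$, and it is left after a time of order $\tau(z)/F(z)$. To first order, the field multiplies $\tau(z)$ by $e^{\beta hA(z)}$ and $F(z)$ by $e^{\beta h\nu_z(A)}$. Here $\nu_z$ is the probability measure that records where an electric current leaving $z$ dissipates its energy, that is, where the barrier is. If $A$ has the same value on the barrier as in the trap, the field biases the choice of the next trap but leaves all lifetimes unchanged, and the FDT holds. If the two values are uncorrelated, one finds $\mathcal X=s/t$. In general we obtain
\[
\mathcal X(t,s)=Y+(1-Y)\,s/t ,
\]
where $Y$ is an average of $A(z)\nu_z(A)$ over the traps. This is the family of \cite{BD95}, with its free parameter identified.

The heuristics of \cite{JK04} takes the barrier to be one spin flip away from the trap. In the REM this cannot be assumed. Neighboring energies differ by amounts that diverge with $n$. To get away, the process must follow a path of low vertices until it meets the percolating part of the landscape, and one expects that path to be long. We do not analyze it. Instead we observe that if the barrier were at an extensive distance, freezing one spin would lower the capacity by a constant factor. Freezing a spin turns the REM with $n$ spins into the REM with $n-1$ spins, and the capacities are sub-exponential. So this can happen for only a vanishing fraction of the integers $n$. The telescoping over $n$ is in the spirit of the cavity scheme of \cite{ASS03}.

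There is a second difficulty. The derivative in \eqref{defs} is taken at fixed $n$ and at an exponentially large time, so no limit theorem for a clock process controls it. We use a general bound: the transition probabilities of a reversible chain depend on its Dirichlet form with a Lipschitz constant that is polynomial in $n$, uniformly in time.

Section \ref{S2} collects what we need about the landscape. In Section \ref{S3} we define the barrier measures and an effective trap chain, state three theorems about them, and deduce the results above. The plan of the remaining sections is given there.

\section{Properties of the REM's landscape}\label{S2}

From now on $n$ is large and is often left out of the notation. The letter $C$ denotes positive constants that may depend on $\alpha,\beta,s,t$ and the sequence $c_n$, but never on $n$ or $A$. A deterministic sequence is \emph{negligible} if it is $O(n^{-K})$ for every $K$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. We write $\|\cdot\|$ for the $\ell^1$ norm of a measure, and we set
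\[
\kappa=\kappa_n=e^{-n^{0.55}},\qquad L_n=\beta n^{0.85}.
\]

\subsection{Networks and killed walks}\label{S2.1}

A \emph{network} on a finite set consists of masses $\tau(x)>0$ and symmetric conductances $w(x,y)\ge0$. Its \emph{chain} jumps from $x$ to $y$ at rate $w(x,y)/\tau(x)$. Its Dirichlet form is $\EE(f)=\sum_ew(e)|\nabla_ef|^2$, where the sum is over unordered pairs $e=\{x,y\}$ and $|\nabla_ef|=|f(x)-f(y)|$. Thus $X_n$ is the chain with conductances $\Gamma(\tau(x),\tau(y))$ on the edges of the cube.

Given conductances $w$ on the edges of $\VV$ and a function $m>0$, the \emph{killed walk} jumps from $x$ to $y$ at rate $w(x,y)$ and is killed at rate $\kappa m(x)$. Let $\ell(y)$ be the total time it spends at $y$. The Green function $G(x,y)=E_x\ell(y)$ is symmetric. The capacity of a vertex is
\begin{equation}\label{cap}
\capa(z)=\min\Big\{\EE(f)+\kappa\sum_xm(x)f(x)^2\ :\ f(z)=1\Big\}=\frac1{G(z,z)} .
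\end{equation}
Under $P_z$ the variable $\ell(z)$ is exponential with rate $\capa(z)$. Moreover
\begin{equation}\label{green}
P_x(\text{hit }z)=G(x,z)\capa(z),\qquad \kappa\sum_ym(y)G(x,y)=1 .
\end{equation}
See e.g.\ \cite[Chapter 2]{LP16} for these standard facts. With $\bar m=m/m(\VV)$, they give
\begin{equation}\label{stat}
P_{\bar m}(\text{hit }z)=\frac{\capa(z)}{\kappa m(\VV)},\qquad E_{\bar m}\ell(x)=\frac1{\kappa m(\VV)} .
\end{equation}

\subsection{Poincar\'e inequality and bounds on capacities}\label{S2.2}

Call a vertex \emph{good} if $g(x)\ge-2$, and \emph{strong} if $g(x)>3\sqrt{\log n}$.

\begin{lemma}\label{Lland}
The following event, denoted by $\Omega(g)$, holds w.o.p.
\begin{enumerate}
\item[(i)] $\max_x|g(x)|\le2\sqrt n$, and every vertex has a good neighbor.
\item[(ii)] Any two vertices at distance at most $3$ are joined by a path of length at most $5$ whose interior vertices are good.
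\item[(iii)] Every connected set of strong vertices has fewer than $n$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\P(g(x)<-2)<1/40$, (i) is a union bound. For (ii), take one of the at least $n-3$ coordinates in which the two vertices agree. Flip it, then flip the coordinates in which they differ, and flip it back. These paths have disjoint interiors of at most $4$ vertices. So (ii) fails with probability at most $2^nn^310^{-(n-3)}$. Finally, there are at most $2^n(en)^n$ connected sets of size $n$, and each consists of strong vertices with probability at most $n^{-9n/2}$.
\end{proof}

We say that $(w,m)$ is \emph{admissible for $g$} if there is $\tilde\tau:\VV\to(0,\infty]$ with the following properties.
\begin{itemize}
\item $w(x,y)$ is finite and within a factor $4$ of $\min(\tilde\tau(x),\tilde\tau(y))$, and $m(x)$ is within a factor $4$ of $\min(\tilde\tau(x),1)$.
\item $\tilde\tau\ge e^{-2\beta\sqrt n}$ on good vertices.
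\item $\tilde\tau\le e^{3\beta\sqrt{n\log n}}$ on the vertices that are not strong, with at most one exception.
\end{itemize}
The choice $m\approx\min(\tau,1)$, and the idea of proving \eqref{poinc} by mapping the cube into its good vertices, are taken from \cite{CW17}.

\begin{lemma}\label{Lcap}
On $\Omega(g)$, every admissible pair satisfies
\begin{gather}
\sum_xm(x)\big(f(x)-\bar m(f)\big)^2\le e^{C\sqrt n}\,\EE(f)\quad\text{for all }f,\label{poinc}\\
\capa(x)\le m(x)/(4\kappa)\quad\text{for all }x,\qquad \capa(x)\ge e^{-C\sqrt n}\quad\text{if }\tilde\tau(x)\ge1.\label{capb}
\end{gather}
In particular $\kappa\le\capa(x)\le1/\kappa$ if $\tilde\tau(x)\ge1$. From any starting point, the killed walk visits on average at most $\kappa^{-2}$ distinct vertices.
\end{lemma}

\begin{proof}
Let $\psi(x)$ be a good neighbor of $x$. The Poincar\'e inequality of the cube, applied to $f\circ\psi$, bounds the left hand side of \eqref{poinc} by
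\[
2\sum_xm(x)\big(f(x)-f(\psi(x))\big)^2+C\sum_{x\sim y}\big(f(\psi(x))-f(\psi(y))\big)^2 .
\]
In the first sum, $m(x)\le16e^{2\beta\sqrt n}w(x,\psi(x))$. In the second, join $\psi(x)$ to $\psi(y)$ as in Lemma \ref{Lland}(ii). The edges used have conductance at least $e^{-2\beta\sqrt n}/4$, and each is used at most $n^C$ times. This proves \eqref{poinc}.

If $\tilde\tau(x)\le1$, the test function $\1_{\{x\}}$ gives $\capa(x)\le Cn\,m(x)$. Otherwise $m(x)\ge1/4$. Let $S$ consist of $x$, the exceptional vertex, and the connected components of strong vertices that contain or neighbor one of these two. Then $|S|\le Cn^2$, and each edge leaving $S$ has conductance at most $4e^{3\beta\sqrt{n\log n}}$. The test function $\1_S$ gives the upper bound in \eqref{capb}.

For the lower bound, let $f(x)=1$. If $|\bar m(f)|\le1/2$, then $\EE(f)\ge e^{-C\sqrt n}$ by \eqref{poinc}. If not, $\kappa\sum mf^2\ge\kappa m(\VV)/4\ge1$, since there are at least $2^n/n$ good vertices. Lastly, by \eqref{green} and \eqref{capb}, the mean number of vertices visited from $z$ is $\sum_xG(z,x)\capa(x)\le\kappa^{-2}$.
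\end{proof}

\subsection{Gaussian tails}\label{S2.3}

Set $p_n=\P(\tau(x)\ge c_n)$. By \eqref{scale}, both $1/p_n$ and $2^np_n$ grow exponentially. Mills' ratio gives, uniformly in $|v|\le2n^{0.6}$,
\begin{align}
\P\big(\tau(x)\ge c_ne^v\big)&=(1+o(1))\,p_n\exp\big(-\alpha v-v^2/(2\beta^2n)\big),\label{tail}\\
\E\big[\tau(x);\,\tau(x)\le c_ne^v\big]&\le C\,c_ne^v\,\P\big(\tau(x)\ge c_ne^v\big).\label{trunc}
\end{align}
The second bound uses $\alpha<1$.

\section{Barrier measures and the trap chain, and proofs of the theorems of Section \ref{S1}}\label{S3}

\subsection{A decomposition of the environment}\label{S3.1}

Set $\tau_*=c_ne^{-n^{0.6}}$, and define $g_*$ through $e^{\beta\sqrt ng_*}=\tau_*$. Let $g'$ and $g''$ be two independent copies of the environment, and put
\[
g(x)=\begin{cases}g''(x)&\text{if }\max(g'(x),g''(x))\ge g_*,\\ g'(x)&\text{otherwise.}\end{cases}
\]
Exchanging $g'(x)$ and $g''(x)$ on a symmetric event preserves their joint law. Hence $g$ has the law of the environment, and we realize it in this way. The set of \emph{deep traps}
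\[
D=\{x:\tau(x)\ge\tau_*\}=\{x:g''(x)\ge g_*\}
\]
and the depths $\tau(z)$, $z\in D$, are then independent of $g'$. Let $\hat\tau(x)$ be $e^{\beta\sqrt ng'(x)}$ truncated to the interval $[e^{-L_n},e^{L_n}]$. Then
\begin{equation}\label{B}
\tau=\hat\tau\quad\text{outside}\quad B=D\cup\{x:|g'(x)|>n^{0.35}\} .
\end{equation}

\subsection{Barrier measures}\label{S3.2}

Suppose that the endpoints $x,y$ of an edge $e$ have weights $u,v$. The \emph{share} of $x$ in $e$ is $\omega_e(x)=u\,\partial_u\log\Gamma(u,v)$. For heat-bath dynamics this is $v/(u+v)$. For Metropolis dynamics it is $1$ if $u<v$ and $0$ if $u>v$, and we set it to $1/2$ if $u=v$. In both cases $\omega_e(x)+\omega_e(y)=1$.

Let $z\in\VV$. The \emph{network rooted at $z$} is obtained by replacing $\hat\tau(z)$ by $+\infty$ and setting $w(x,y)=\Gamma(\hat\tau(x),\hat\tau(y))$ and $m=\min(\hat\tau,1)$. Here $\Gamma(\infty,v)=v$, and the shares of $z$ are zero. This pair is admissible for $g'$. Let $F(z)$ be the capacity of $z$ in it, and let $h_z$ be the minimizer in \eqref{cap}. The \emph{barrier measure} of $z$ is the probability measure
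\begin{equation}\label{nu}
\nu_z(x)=\frac1{F(z)}\Big[\kappa m(x)h_z(x)^2+\sum_{e\ni x}\omega_e(x)w(e)|\nabla_eh_z|^2\Big].
\end{equation}
Given an observable $A$, we put $a(z)=\nu_z(A)\in[-1,1]$. Averages over traps will be taken with the probability measure
\begin{equation}\label{gam}
\gamma(z)=\frac{\varphi_n(F(z))}{\sum_{x\in\VV}\varphi_n(F(x))},\qquad\text{where }\varphi_n(u)=u^{1-\alpha}\exp\Big(-\frac{(\log u)^2}{2\beta^2n}\Big).
\end{equation}
Note that $F$, $\nu_z$ and $\gamma$ are functions of $g'$ alone.

\subsection{The trap chain}\label{S3.3}

For $z\in D$ set
\[
\theta(z)=\frac{\tau(z)}{c_nF(z)},\qquad q(z)=\frac{F(z)}{\sum_{x\in D}F(x)} .
\]
The \emph{trap chain} $\Xi$ starts with law $q$. It stays at $z$ for an exponential time of mean $\theta(z)$, and then moves to an independent point with law $q$. It is the chain of the network on $D$ with masses $\tau(z)/c_n$ and conductances $F(z)F(z')/\sum_DF$. We denote its law at time $r$ by $\rho_r$.

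In the \emph{field $\eta$} we multiply $\tau(z)$ by $e^{\eta A(z)}$ and $F(z)$ by $e^{\eta a(z)}$. We call $Q_r^\eta$ the resulting semigroup, and write $Q_r=Q_r^0$. Define
\[
\CC^\tr(t,s)=\rho_s\big(A\,Q_{t-s}A\big),\qquad \chi^\tr(t,s)=\frac d{d\eta}\Big|_{\eta=0}\rho_s\big(Q^\eta_{t-s}A\big).
\]
On the event $D=\emptyset$, which has negligible probability, we set both to zero.

\subsection{Proofs of the theorems of Section \ref{S1}}\label{S3.4}

We use three theorems. In the first two, $0<s<t$ are fixed, and $A$ is any observable that is deterministic or independent of $(g',g'')$.

\begin{theorem}[Reduction to the trap chain]\label{Tred}
W.o.p., uniformly in $A$,
\[
|\CC_n^A(t,s)-\CC^\tr(t,s)|+|\beta^{-1}\chi_n^A(t,s)-\chi^\tr(t,s)|\le1/n .
\]
\end{theorem}

\begin{theorem}[Response of the trap chain]\label{Ttrap}
One always has $|\chi^\tr(t,s)|\le2+6\log(t/s)$. Suppose that, along some sequence of integers $n$ and observables $A$, we have $\gamma(A)\to0$ and $\gamma(Aa)\to Y$ in probability, where $Y$ is a constant. Then along this sequence, in probability, $\CC^\tr(t,s)\to\Asl(s/t)$ and
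\[
\chi^\tr(t,s)\to\int_{s/t}^1\big(Y+(1-Y)u\big)\,d\Asl(u).
\]
\end{theorem}

The third theorem locates the barriers. For a set $I$ of coordinates, let $\gamma_I$ be the marginal of $\gamma$ on $\{-1,1\}^I$, let $\pi_I$ be the uniform distribution on that set, and let
\[
\zeta_I=\sum_z\gamma(z)\,\nu_z\big(\{x: x_i\ne z_i\text{ for some }i\in I\}\big).
\]

\begin{theorem}[Location of the barriers]\label{Tbar}
There is a deterministic set $\NN$, with $|\{1,\dots,N\}\setminus\NN|=O(N^{0.97})$, such that for all $n\in\NN$ and all $I$ with $|I|=\lfloor n^{0.1}\rfloor$,
\[
\E\big[\zeta_I+\|\gamma_I-\pi_I\|^2\big]\le Cn^{-0.02}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T1} and Corollary \ref{C1}]
Consider any sequence of smooth observables, indexed by $n\in\NN$. Choose $I$ of size $\lfloor n^{0.1}\rfloor$ containing the coordinates on which $A$ depends. Then
\[
|\gamma(A)|\le\|\gamma_I-\pi_I\|,\qquad 0\le1-\gamma(Aa)\le2\zeta_I .
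\]
By Theorem \ref{Tbar}, Theorem \ref{Ttrap} applies with $Y=1$. As $\CC^\tr$ and $\chi^\tr$ are bounded, they converge in $L^1$. We transfer this to $\CC_n^A$ and $\chi_n^A$ by Theorem \ref{Tred}. The exceptional event of that theorem does not contribute, because Lemma \ref{Lstab}(iii), applied to the family \eqref{tilt} below, gives $|\chi_n^A|\le C(n+\sqrt n\max|g|)^4$. Since the sequence of observables was arbitrary, the convergence is uniform in $A$. The corollary follows by averaging over $A(x)=x_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
On $\Omega(g')$, Lemma \ref{Lcap} gives $\kappa^2\le\varphi_n(F(z))\le\kappa^{-1}$, hence $\max\gamma\le\kappa^{-3}2^{-n}$. It also gives $\nu_z(z)=\kappa/F(z)\le\kappa e^{C\sqrt n}$. Given $g'$, the variable $\gamma(A)$ is centered and has variance at most $\max\gamma$. Next,
\[
\gamma(Aa)=\sum_z\gamma(z)\nu_z(z)+\sum_{z\ne x}\gamma(z)\nu_z(x)A(z)A(x).
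\]
The first sum tends to zero. The second is centered, with variance at most
\[
2\sum_{z,x}\gamma(z)^2\nu_z(x)^2\le2\max\gamma .
\]
So Theorem \ref{Ttrap} applies with $Y=0$, and we conclude as before.
\end{proof}

Theorems \ref{Tred}, \ref{Ttrap} and \ref{Tbar} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}, respectively. The Appendix contains the stability bound for reversible chains, Lemma \ref{Lstab}, which is independent of the rest of the paper.

\section{Reduction to the trap chain: proof of Theorem \ref{Tred}}\label{S4}

By conditioning we may assume that $A$ is deterministic. In this section the time of the dynamics is measured in units of $c_n$, and $T=t+1$. We first compare the dynamics with a trap chain in a fixed field, up to negligible errors. We then take a finite difference in the field.

\subsection{Networks in a field}\label{S4.1}

For an edge $e=\{x,y\}$ put $A(e)=\omega_e(x)A(x)+\omega_e(y)A(y)$. To \emph{tilt} a network by $\eta$ is to replace its data by
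\begin{equation}\label{tilt}
\tau^\eta=\tau e^{\eta A},\qquad m^\eta=me^{\eta A},\qquad w^\eta(e)=w(e)e^{\eta A(e)} .
\end{equation}
We apply this to the rooted networks and to the network of $X_n$, where we take $m=\min(\tau,1)$. Let $P_r^\eta$ be the semigroup of the latter, and $\mu_r$ the law of $X_n(c_nr)$. By the definition of the shares, the generator of $P^\eta$ agrees to first order in $\eta=\beta h$ with the generator for $H_n-hA$. (Almost surely the $\tau(x)$ are distinct.) Hence
\begin{equation}\label{Phi}
\beta^{-1}\chi_n^A(t,s)=\Phi'(0),\qquad\text{where }\Phi(\eta)=\mu_s\big(P^\eta_{t-s}A\big).
\end{equation}
Below, $\eta$ is either $0$ or $n^{-6}$. Let $F^\eta(z)$ be the capacity of $z$ in the tilted network rooted at $z$.

\begin{lemma}\label{Llin}
$|\log F^\eta(z)-\log F(z)-\eta a(z)|\le\eta^2/2$.
\end{lemma}

\begin{proof}
Divide the terms of $\EE(h_z)+\kappa\sum mh_z^2$ by $F(z)$. This gives a probability measure on edges and vertices. Denote its expectation by $\langle\cdot\rangle$, so that $\langle A\rangle=a(z)$. Using $h_z$ as a test function, we get $F^\eta(z)\le F(z)\langle e^{\eta A}\rangle$.

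Let $h_z^\eta$ be the tilted minimizer. Since $h_z^\eta-h_z$ vanishes at $z$, the untilted bilinear form evaluated at $(h_z,h_z^\eta)$ equals $F(z)$. By the Cauchy--Schwarz inequality, $F(z)^2\le F(z)\langle e^{-\eta A}\rangle F^\eta(z)$. It remains to use Hoeffding's bound $\langle e^{\pm\eta A}\rangle\le e^{\pm\eta a(z)+\eta^2/2}$.
\end{proof}

Let $\bar\Xi$ be the trap chain built from $\tau^\eta$ and $F^\eta$. Denote its semigroup by $\bar Q^\eta_r$ and its jump law by $\bar q$. For $\eta=0$ it is $\Xi$.

\begin{proposition}\label{Pcoup}
W.o.p.\ the two quantities
\[
\|\mu_s-\rho_s\|\qquad\text{and}\qquad\sum_{z\in D}\rho_s(z)\,\big\|P^\eta_{t-s}(z,\cdot)-\bar Q^\eta_{t-s}(z,\cdot)\big\|
\]
are bounded by a negligible sequence.
\end{proposition}

The proof takes the next three subsections.

\subsection{Typical environments}\label{S4.2}

Start the killed walk of the tilted network rooted at $z$ from $z$. Let $\delta(z)$ be the probability that it comes within distance one of $B\setminus\{z\}$. Set $p_*=\P(x\in D)$. By \eqref{tail},
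\begin{equation}\label{pstar}
p_n\le p_*\le2e^{\alpha n^{0.6}}p_n .
\end{equation}

\begin{lemma}\label{Ltyp}
W.o.p.\ the events $\Omega(g)$ and $\Omega(g')$ hold, the numbers $|D|$ and $|\{\tau\ge c_n\}|$ are within a factor $2$ of $2^np_*$ and $2^np_n$ respectively, and
\[
\sum_{x\notin D}\tau(x)\le\frac{2^np_*\tau_*}\kappa,\qquad|\{\tau<e^{-L_n}\}|\le\kappa2^n,\qquad\sum_{z\in D}\delta(z)\le|D|\,e^{-n^{0.65}/4}.
\]
\end{lemma}

\begin{proof}
All claims but the last follow from Lemma \ref{Lland}, \eqref{trunc}, and the inequalities of Markov and Chebyshev. For the last, run the walk, and reveal the pair $(g'(x),g''(x))$ at $x\ne z$ when the walk first comes within distance one of $x$. The moves of the walk depend only on revealed values. Given the past, a newly revealed vertex therefore lies in $B$ with probability $\P(x\in B)\le3e^{-n^{0.7}/2}$. On $\Omega(g')$, by Lemma \ref{Lcap}, the walk visits more than $N=e^{n^{0.65}}$ vertices with probability at most $\kappa^{-2}/N$. Hence
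\[
\E\big[\delta(z);\Omega(g')\big]\le\kappa^{-2}/N+3(n+1)Ne^{-n^{0.7}/2}\le e^{-n^{0.65}/2}.
\]
Since $\delta(z)\1_{\Omega(g')}$ is independent of $\{z\in D\}$, Markov's inequality gives the claim.
\end{proof}

For the rest of the section we fix an environment with these properties, for both values of $\eta$. The quantity $M$ of Lemma \ref{Lstab} is then at most $Cn$ for all the networks that we meet.

\subsection{Decomposition into independent blocks}\label{S4.3}

We modify the tilted network of $X_n$ twice.

First, on each edge $\{z,y\}$ with $z\in D$ and $y\notin B$, we replace the conductance by $\tau(y)e^{\eta A(y)}$. For Metropolis dynamics this changes nothing. For heat-bath dynamics the relative change is at most $Ce^{L_n}/\tau_*$. Call the result $w^\eta$ again. The pair $(w^\eta,m^\eta)$ is admissible for $g$, and we denote its capacities by $\tilde F$.

Second, we add a conductance $\kappa m^\eta(x)m^\eta(y)/m^\eta(\VV)$ between any two vertices $x,y$. This adds $\kappa\sum_xm^\eta(x)(f(x)-\bar m^\eta(f))^2$ to the Dirichlet form. By \eqref{poinc}, that is at most $\kappa e^{C\sqrt n}\EE(f)$.

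By Lemma \ref{Lstab}(ii), these two modifications change the transition probabilities by a negligible amount in $\ell^1$, uniformly in the time and the starting point. So it is enough to prove Proposition \ref{Pcoup} for the modified chain, which we call $\tilde X$.

The second modification resets the chain to a point with law $\bar m^\eta$, at rate $\kappa m^\eta(x)/\tau^\eta(x)$ in the original time units. Between two resets, $\tilde X$ follows the killed walk of $(w^\eta,m^\eta)$ and spends the time $\tau^\eta(x)\ell(x)/c_n$ at $x$. We call such a piece of trajectory a \emph{block}. The blocks are independent, and all but the initial one start from $\bar m^\eta$.

Let $z\in D$. By \eqref{B} and the first modification, the block started at $z$ has the same rates as the walk of the network rooted at $z$, as long as it stays at distance at least two from $B\setminus\{z\}$. Therefore:
\begin{equation}\label{agree}
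\begin{minipage}{0.85\textwidth}
these two walks can be coupled so that, with probability at least $1-\delta(z)$, they coincide and do not visit $B\setminus\{z\}$.
\end{minipage}
\end{equation}
Write $\Sigma=\sum_{z\in D}F^\eta(z)$ and $\bar\delta=\kappa^{-2}e^{-n^{0.65}/4}$. Recall from Lemma \ref{Lcap} that $F^\eta$ and $\tilde F$ take values in $[\kappa,1/\kappa]$ on $D$.

\begin{lemma}\label{Lblock}
A block started from $\bar m^\eta$ hits $D$ with probability at least $\Sigma/(2\kappa m^\eta(\VV))$. Conditionally on this event, it can be coupled with a pair $(z,\mathbf e)$, where $z$ has law $\bar q$ and $\mathbf e$ is exponential with rate $F^\eta(z)$ given $z$, in the following way. With probability at least $1-C\bar\delta$, the block meets $D$ only at $z$, and $\ell(z)=\mathbf e$.
\end{lemma}

\begin{proof}
By \eqref{agree}, the exponential laws with rates $\tilde F(z)$ and $F^\eta(z)$ are at total variation distance at most $\delta(z)$. Comparing their tails at the smaller of the two means gives $|\tilde F(z)-F^\eta(z)|\le C\delta(z)/\kappa$. Thus the measures
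\[
\tilde F(z)^2e^{-\tilde F(z)u}\,du\qquad\text{and}\qquad F^\eta(z)^2e^{-F^\eta(z)u}\,du
\]
on $D\times(0,\infty)$ are at distance at most $C\kappa^{-1}\sum_D\delta\le C\bar\delta\,\Sigma$. The second has total mass $\Sigma$. By \eqref{stat}, the first equals $\kappa m^\eta(\VV)P(\text{hit }z,\ \ell(z)\in du)$.

Let $K$ be the number of points of $D$ that the block hits. All of them but the last one to be discovered are followed by a visit to another point of $D$. By the strong Markov property and \eqref{agree},
\[
\kappa m^\eta(\VV)\,E[K;K\ge2]\le2\sum_{z\in D}\tilde F(z)\delta(z)\le2\bar\delta\,\Sigma .
\]
Both claims follow.
\end{proof}

\subsection{Proof of Proposition \ref{Pcoup}}\label{S4.4}

Group the blocks that follow the initial one into \emph{cycles}. Each cycle ends with the first of its blocks that hits $D$. Attach to the $i$-th cycle the pair $(z_i,\mathbf e_i)$ of Lemma \ref{Lblock}, and say that the cycle \emph{fails} if that coupling does. The cycles, with their pairs, are i.i.d. The points $z_i$ and the times $\tau^\eta(z_i)\mathbf e_i/c_n$ are the successive sojourns of a copy of $\bar\Xi$ started from $\bar q$.

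\smallskip
\noindent\textbf{\emph{$\bullet$ The cycles.}} Let $J$ be the number of these sojourns needed for their total length to exceed $T$. The minimum of $T$ and the length of a sojourn has mean at least
\[
\frac1{2\Sigma}\sum_{z\in D}\min\big(\tau^\eta(z)/c_n,\,F^\eta(z)\big)\ge\frac{\kappa\,|\{\tau\ge c_n\}|}{2\Sigma}.
\]
By Wald's identity, Lemma \ref{Ltyp} and \eqref{pstar},
\begin{equation}\label{EJ}
EJ\le\frac{C\,\Sigma}{\kappa2^np_n}\le C\kappa^{-2}e^{\alpha n^{0.6}} .
\end{equation}
The probability that one of the first $J$ cycles fails is thus at most $C\bar\delta\,EJ$, which is negligible. By \eqref{stat}, Lemma \ref{Lblock} and Wald's identity, the mean time that a cycle spends outside $D$ is at most $2\sum_{x\notin D}\tau^\eta(x)/(c_n\Sigma)$. By the first bound in \eqref{EJ}, the mean time spent outside $D$ during the first $J$ cycles is therefore at most
\[
\frac{C}{\kappa^2}\,\frac{p_*}{p_n}\,\frac{\tau_*}{c_n}\le C\kappa^{-2}e^{-(1-\alpha)n^{0.6}} .
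\]
This too is negligible.

\smallskip
\noindent\textbf{\emph{$\bullet$ The initial block, uniform start.}} Here $\eta=0$. We say that the initial block fails if it starts in $\{\tau<e^{-L_n}\}$ or hits $D$. Off the set $\{\tau<e^{-L_n}\}$, the uniform distribution has density at most $e^{L_n}2^{-n}m(\VV)$ with respect to $\bar m$. By \eqref{stat} and Lemma \ref{Ltyp}, the failure probability is at most $\kappa+2e^{L_n}\kappa^{-2}p_*$. The mean duration of the block, on the event that it does not fail, is at most $e^{L_n}\kappa^{-2}p_*$. Both bounds are negligible, since $p_*$ is exponentially small.

\smallskip
\noindent\textbf{\emph{$\bullet$ The initial block, start at $z\in D$.}} We use \eqref{agree}, and let the rooted walk provide a first sojourn of $\bar\Xi$ at $z$. This fails with probability at most $\delta(z)$. Outside $B$ we have $\tau^\eta\le e^{L_n}m^\eta$. So by \eqref{green}, the mean time spent outside $D$, on the event that the block does not fail, is at most $e^{L_n}/(\kappa c_n)$. Moreover $\rho_s(z)\le q(z)\,EJ$, with $J$ taken at $\eta=0$. Hence $\sum_z\rho_s(z)\delta(z)\le\bar\delta\,EJ$, which is negligible.

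\smallskip
\noindent\textbf{\emph{$\bullet$ Conclusion.}} Suppose that neither the initial block nor any of the first $J$ cycles fails, and let $\Delta$ be the total time that they spend outside $D$. Up to time $T$, the path of $\tilde X$ is then obtained from that of $\bar\Xi$ by inserting pieces of total length at most $\Delta$. For every $r\le T$, the occupation measures of the two paths over $[0,r]$ differ by at most $2\Delta$ in $\ell^1$.

Let $d_r$ be the difference of the laws of $\tilde X$ and $\bar\Xi$ at time $r$. We have shown that $\sup_{r\le T}\|\int_0^rd_v\,dv\|\le\epsilon_n$ with $\epsilon_n$ negligible. For a start in $D$, this holds on average over $\rho_s$. By Lemma \ref{Lstab}(i), $\|\partial_vd_v\|\le Cn^4/v$. Averaging $d_v$ over $[r,r+\sqrt{\epsilon_n}]$ gives
\[
\|d_r\|\le2\sqrt{\epsilon_n}+Cn^4\sqrt{\epsilon_n}/r ,
\]
in the same sense. Taking $r=s$ for the uniform start and $r=t-s$ for the start in $D$ proves the proposition. \qed

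\subsection{Conclusion of the proof of Theorem \ref{Tred}}\label{S4.5}

The claim on correlations is Proposition \ref{Pcoup} with $\eta=0$. For the response, put $\Phi^\tr(\eta)=\rho_s(Q^\eta_{t-s}A)$. The networks of $Q^\eta$ and $\bar Q^\eta$ have the same masses. By Lemma \ref{Llin}, their conductances agree up to a factor $e^{\pm3\eta^2/2}$. By Lemma \ref{Lstab}(ii) and Proposition \ref{Pcoup},
\[
|\Phi(\eta)-\Phi^\tr(\eta)|\le Cn^4\eta^2+n^{-8},\qquad\eta\in\{0,n^{-6}\}.
\]
Lemma \ref{Lstab}(iii) applies to both $P^\eta$ and $Q^\eta$. It bounds the second derivatives of $\Phi$ and $\Phi^\tr$ on $[0,n^{-6}]$ by $Cn^4$. Comparing the difference quotients over this interval, we get $|\Phi'(0)-(\Phi^\tr)'(0)|\le Cn^{-2}$. In view of \eqref{Phi}, the theorem is proved. \qed

\section{Response of the trap chain: proof of Theorem \ref{Ttrap}}\label{S5}

\subsection{An exact formula}\label{S5.1}

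Let $j(r)=\sum_z\rho_r(z)/\theta(z)$ be the mean jump rate of $\Xi$, where jumps from a point to itself are counted. Let $U(dv)=\delta_0(dv)+j(v)dv$ be the renewal measure. Then
\begin{equation}\label{ren}
\dot\rho_r=j(r)q-\rho_r/\theta,\qquad\rho_r(z)=q(z)\int_{[0,r]}U(dv)\,e^{-(r-v)/\theta(z)} .
\end{equation}

\begin{lemma}\label{Lrho}
The function $j$ is nonincreasing, and $\|\dot\rho_r\|\le2/r$.
\end{lemma}

\begin{proof}
Since $q$ is proportional to $\tau/\theta$, the function $j(r)$ is a multiple of the scalar product of $1/\theta$ and $Q_r(1/\theta)$ in $\ell^2(\tau)$. It is nonincreasing by the spectral theorem. By \eqref{ren} it follows that $\rho_r/\theta\ge j(r)q\,(1-e^{-r/\theta})$, that is, $\dot\rho_r\le j(r)qe^{-r/\theta}$. It also follows that
\[
1=\sum_z\rho_r(z)\ge r\,j(r)\sum_zq(z)e^{-r/\theta(z)}.
\]
So the positive part of $\dot\rho_r$ has mass at most $1/r$. As $\dot\rho_r$ has total mass zero, the claim follows.
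\end{proof}

For $r\le t$ set $f_r=Q_{t-r}A$ and $\tilde f_r=f_r-q(f_r)$. Note that $q(f_r)=\rho_{t-r}(A)$.

\begin{lemma}\label{Lexact}
$\displaystyle\chi^\tr(t,s)=1-\CC^\tr(t,s)+\int_s^t\sum_z\dot\rho_r(z)\big[a(z)\tilde f_r(z)-A(z)f_r(z)\big]\,dr$.
\end{lemma}

\begin{proof}
In the field $\eta$, the generator maps $f$ to $\theta^{-1}e^{-\eta(A-a)}(q^\eta(f)-f)$, where $q^\eta$ is proportional to $qe^{\eta a}$. Its derivative at $\eta=0$ maps $f_r$ to $\theta^{-1}[(A-a)\tilde f_r+q(a\tilde f_r)]$. By Duhamel's formula and \eqref{ren},
\[
\chi^\tr(t,s)=\int_s^t\sum_z\Big[\frac{\rho_r}\theta A\tilde f_r+\dot\rho_r\,a\tilde f_r\Big](z)\,dr .
\]
On the other hand $\partial_rf_r=\tilde f_r/\theta$, so that
\[
\partial_r\CC^\tr(t,r)=\sum_z\Big[\frac{\rho_r}\theta A\tilde f_r+\dot\rho_r\,Af_r\Big](z).
\]
Integrate this over $[s,t]$, subtract, and use $\CC^\tr(t,t)=1$.
\end{proof}

The bracket in Lemma \ref{Lexact} is at most $3$ in absolute value. With Lemma \ref{Lrho}, this gives the bound on $|\chi^\tr|$ stated in the theorem.

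\subsection{Laws of large numbers}\label{S5.2}

Put $W=p_n\sum_{z\in\VV}\varphi_n(F(z))$. For a function $b:\VV\to[-2,2]$ that depends only on $g'$ and $A$, define the signed measure on $(0,\infty)$
\[
N^b=\frac1W\sum_{z\in D}b(z)F(z)\,\delta_{\theta(z)} .
\]
As in \cite{CW17}, we average over the depths of the traps with the rest of the landscape fixed.

\begin{lemma}\label{Llln}
For each $u>0$, $N^b(u,\infty)-u^{-\alpha}\gamma(b)\to0$ in probability. Moreover, w.o.p.\ $\int_0^u\theta\,N^1(d\theta)\le Cu^{1-\alpha}$, with $C$ independent of $u$.
\end{lemma}

\begin{proof}
Condition on $g'$ and $A$, with $g'$ in $\Omega(g')$. Then $|\log F(z)|\le n^{0.55}$, so $c_nF(z)u>\tau_*$. By \eqref{tail}, uniformly in $z$,
\[
F(z)\,\P\big(z\in D,\ \theta(z)>u\mid g'\big)=(1+o(1))\,p_n\varphi_n(F(z))\,u^{-\alpha}.
\]
Thus $N^b(u,\infty)$ has conditional mean $u^{-\alpha}\gamma(b)+o(1)$. By \eqref{trunc}, the conditional mean of $\int_0^u\theta N^1(d\theta)$ is at most $Cu^{1-\alpha}$. Both quantities are sums of conditionally independent terms of size at most $(2+u)/(\kappa W)$. Since $W\ge\kappa^22^np_n$ grows exponentially, their conditional variances are exponentially small.
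\end{proof}

It suffices to prove that every subsequence has a further subsequence along which the conclusions of the theorem hold almost surely. By Lemma \ref{Llln} and the hypothesis, we may therefore argue deterministically and assume the following for all rational $u>0$:
\begin{equation}\label{reg}
N^b(u,\infty)\to\bar b\,u^{-\alpha},\qquad\limsup_n\int_0^u\theta\,N^1(d\theta)\le Cu^{1-\alpha},
\end{equation}
where $(b,\bar b)$ is any of the pairs $(1,1)$, $(A,0)$ and $(Aa-1,Y-1)$. Since $|N^b|\le2N^1$, it follows that
\begin{equation}\label{vague}
\int\psi(\theta)\,N^b(d\theta)\to\bar b\int_0^\infty\psi(\theta)\,\alpha\theta^{-\alpha-1}d\theta
\end{equation}
for every bounded continuous $\psi$ that is $O(\theta)$ near $0$.

\begin{lemma}\label{Lasl}
Let $r>0$, and let $\psi_0,\psi_1$ be bounded functions on $[0,r]$ with finitely many discontinuities. For the three pairs $(b,\bar b)$ above,
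\begin{multline*}
\int_{[0,r]}U(dv)\sum_zq(z)b(z)\,e^{-(r-v)/\theta(z)}\Big[\psi_0(v)+\psi_1(v)\frac{r-v}{\theta(z)}\Big]\\
\longrightarrow\ \bar b\int_0^1\big[\psi_0(ru)+\alpha\psi_1(ru)\big]\,d\Asl(u).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\hat U=(W/\sum_DF)\,U$. Then $U(dv)\sum_zq(z)b(z)\delta_{\theta(z)}=\hat U(dv)N^b$. In this proof $\mathsf\Gamma$ denotes Euler's function. By \eqref{vague}, for $\lambda>0$,
\[
\int e^{-\lambda v}\hat U(dv)=\Big(\int\frac{\lambda\theta}{1+\lambda\theta}N^1(d\theta)\Big)^{-1}\to\frac{\lambda^{-\alpha}}{\mathsf\Gamma(1+\alpha)\mathsf\Gamma(1-\alpha)} .
\]
So $\hat U$ converges vaguely on $[0,\infty)$ to $\frac{\sin\alpha\pi}{\pi\,\mathsf\Gamma(1+\alpha)}v^{\alpha-1}dv$. Again by \eqref{vague}, locally uniformly in $u>0$,
\[
\int e^{-u/\theta}N^b(d\theta)\to\bar b\,\mathsf\Gamma(1+\alpha)u^{-\alpha},\qquad\int\frac u\theta\,e^{-u/\theta}N^b(d\theta)\to\alpha\,\bar b\,\mathsf\Gamma(1+\alpha)u^{-\alpha}.
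\]
This gives the limit of the integral over $[0,r-\epsilon]$, for any $\epsilon>0$. On $(r-\epsilon,r]$ the density of $\hat U$ is at most $\hat U([0,r])/(r-\epsilon)$, by Lemma \ref{Lrho}. Since $(1+u)e^{-u}\le2e^{-u/2}$, this interval contributes at most a constant times $\int\min(\epsilon,2\theta)N^1(d\theta)$. By \eqref{reg}, the upper limit of this quantity is $O(\epsilon^{1-\alpha})$. Now let $\epsilon\to0$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{Ttrap}}\label{S5.3}

By \eqref{ren} and Lemma \ref{Lasl} with $b=A$, we have $\rho_r(A)\to0$ for each $r>0$. By Lemma \ref{Lrho} this is uniform on compact subsets of $(0,\infty)$. Decomposing according to the first jump, we write
\[
f_r(z)=A(z)e^{-(t-r)/\theta(z)}+R_r(z),\qquad R_r(z)=\int_0^{t-r}\frac{e^{-v/\theta(z)}}{\theta(z)}\,\rho_{t-r-v}(A)\,dv .
\]
The range $v>t-r-\epsilon$ contributes at most $\epsilon/(t-r-\epsilon)$ to $|R_r(z)|$. Hence $\max_z|R_r(z)|\to0$ for each $r<t$. By \eqref{ren} and Lemma \ref{Lasl} with $b=1$ and $\psi_0=\1_{[0,s]}$,
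\[
\CC^\tr(t,s)=\sum_z\rho_s(z)e^{-(t-s)/\theta(z)}+o(1)\to\Asl(s/t).
\]

Now let $b=Aa-1$. The bracket in Lemma \ref{Lexact} equals
\[
b(z)e^{-(t-r)/\theta(z)}+\big(a(z)-A(z)\big)R_r(z)-a(z)\rho_{t-r}(A).
\]
By Lemma \ref{Lrho} and dominated convergence, the last two terms contribute $o(1)$ to the integral. For the first, an integration by parts in $r$ and \eqref{ren} give
\[
\int_s^t\dot\rho_r(z)e^{-(t-r)/\theta(z)}dr=q(z)\int_{[0,t]}U(dv)\,e^{-(t-v)/\theta(z)}\Big[\1_{\{v>s\}}-\frac{t-\max(v,s)}{\theta(z)}\Big].
\]
Multiply by $b(z)$, sum over $z$, and apply Lemma \ref{Lasl} with $\psi_0=\1_{(s,t]}$ and $\psi_1(v)=-(t-\max(v,s))/(t-v)$. With $u_0=s/t$, we obtain
\begin{equation}\label{lim}
\chi^\tr(t,s)\to1-\Asl(u_0)+(Y-1)\big[1-\Asl(u_0)-\Psi(u_0)\big],
\end{equation}
where
\[
\Psi(u_0)=\alpha\Big[1-\Asl(u_0)+(1-u_0)\int_0^{u_0}\frac{d\Asl(u)}{1-u}\Big].
\]
One has
\[
\alpha\int_0^{u_0}\frac{d\Asl(u)}{1-u}=\frac{\sin\alpha\pi}\pi\Big(\frac{u_0}{1-u_0}\Big)^\alpha=u_0\Asl'(u_0).
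\]
Hence $\Psi'(u_0)=-u_0\Asl'(u_0)$ and $\Psi(1-)=0$. Thus $\Psi(u_0)=\int_{u_0}^1u\,d\Asl(u)$, and \eqref{lim} is the claim of the theorem. \qed

\section{Location of the barriers: proof of Theorem \ref{Tbar}}\label{S6}

In this section we compare different dimensions, and no event is discarded. By \eqref{cap}, we always have $\kappa_n\le F(z)\le ne^{L_n}+1$. For large $n$ and $|\log u|\le2L_n$,
\begin{equation}\label{logder}
c_0\le\frac{u\,\varphi_n'(u)}{\varphi_n(u)}\le1,\qquad\text{where }c_0=\frac{1-\alpha}2 .
\end{equation}
All the capacities below lie in this range. Define
\[
Z_n=2^{-n}\sum_{z\in\VV_n}\varphi_n(F(z)),\qquad\lambda_n=L_n+n^{0.55},\qquad\Lambda_n=\E\log Z_n+\lambda_n .
\]
The bounds on $F$ give
\begin{equation}\label{subext}
|\Lambda_n|\le Cn^{0.85}.
\end{equation}

\begin{proposition}[Cavity inequality]\label{Pcav}
For large $n$ and every set $I$ of $k$ coordinates, $1\le k\le n/2$,
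\[
\E\big[\zeta_I+\|\gamma_I-\pi_I\|^2\big]\le C\,(\Lambda_n-\Lambda_{n-k}).
\]
\end{proposition}

\begin{proof}
For $\sigma\in\{-1,1\}^I$, let $V_\sigma$ be the subcube on which the coordinates in $I$ equal $\sigma$. For $z\in V_\sigma$, let $F_\sigma(z)$ be the capacity of $z$ in the rooted network after all vertices outside $V_\sigma$ have been deleted, together with their edges. Set
\[
Z_\sigma=2^{-(n-k)}\sum_{z\in V_\sigma}\varphi_n(F_\sigma(z)).
\]

\noindent\textbf{\emph{$\bullet$ Upper bound on $Z_\sigma$.}} Use the restriction of $h_z$ to $V_\sigma$ as a test function. Every term of \eqref{nu} with $x\notin V_\sigma$ belongs to a deleted vertex or edge. Hence
\[
F_\sigma(z)\le F(z)\big(1-\nu_z(V_\sigma^c)\big).
\]
By \eqref{logder} and the bound $(1-v)^{c_0}\le1-c_0v$,
\[
Z_\sigma\le2^kZ_n\,\xi(\sigma),\qquad\text{where }\xi(\sigma)=\sum_{z\in V_\sigma}\gamma(z)\big(1-c_0\nu_z(V_\sigma^c)\big).
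\]
The measure $\xi$ is dominated by $\gamma_I$ and has mass $1-c_0\zeta_I$. So its normalization $\bar\xi$ satisfies $\|\bar\xi-\gamma_I\|\le2c_0\zeta_I\le\zeta_I$. By Pinsker's inequality,
\begin{align}
2^{-k}\sum_\sigma\log Z_\sigma&\le\log Z_n+\log(1-c_0\zeta_I)-\sum_\sigma\pi_I(\sigma)\log\frac{\pi_I(\sigma)}{\bar\xi(\sigma)}\notag\\
&\le\log Z_n-c_0\zeta_I-\tfrac12\|\pi_I-\bar\xi\|^2\notag\\
&\le\log Z_n-C^{-1}\big(\zeta_I+\|\gamma_I-\pi_I\|^2\big).\label{up}
\end{align}

\noindent\textbf{\emph{$\bullet$ Lower bound on $Z_\sigma$.}} Put $n'=n-k$, and identify $V_\sigma$ with $\VV_{n'}$. The restriction of $g'$ to $V_\sigma$ is an environment in dimension $n'$. Let $\hat\tau'$ and $F'$ be the truncated weights and the capacities built from it with the parameters of dimension $n'$. Distinguishing the cases $|g'(x)|\le(n')^{0.35}$ and $|g'(x)|>(n')^{0.35}$, we see that
\[
|\log\hat\tau(x)-\log\hat\tau'(x)|\le L_n-L_{n'} .
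\]
The function $\Gamma$ is increasing and homogeneous of degree one, and $\kappa_n/\kappa_{n'}=e^{-(n^{0.55}-(n')^{0.55})}$. Hence each conductance and each killing rate entering $F_\sigma(z)$ is at least $e^{-(\lambda_n-\lambda_{n'})}$ times the corresponding one entering $F'(z)$. By \eqref{cap}, $F_\sigma(z)\ge e^{-(\lambda_n-\lambda_{n'})}F'(z)$. By \eqref{logder}, and since $\varphi_n\ge\varphi_{n'}$,
\[
\varphi_n(F_\sigma(z))\ge e^{-(\lambda_n-\lambda_{n'})}\varphi_{n'}(F'(z)).
\]
Thus $\E\log Z_\sigma\ge\E\log Z_{n'}-(\lambda_n-\lambda_{n'})$. Inserting this in the expectation of \eqref{up} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tbar}]
By Proposition \ref{Pcav} with $k=1$, the sequence $\Lambda_n$ is eventually nondecreasing. Let $k_n=\lfloor n^{0.1}\rfloor$, and fix $n_0$ large. In the sum below, each increment $\Lambda_i-\Lambda_{i-1}$ occurs at most $k_N$ times. So by \eqref{subext},
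\[
\sum_{n=n_0}^N(\Lambda_n-\Lambda_{n-k_n})\le Ck_NN^{0.85}\le CN^{0.95}.
\]
All the terms are nonnegative. Hence the set
\[
\NN=\{n\ge n_0:\Lambda_n-\Lambda_{n-k_n}\le n^{-0.02}\}
\]
misses at most $CN^{0.97}$ integers up to $N$. For $n\in\NN$, the claim is Proposition \ref{Pcav}.
\end{proof}

\section{Appendix: Stability of reversible chains, uniformly in time}\label{S7}

Let $(\tau,w)$ be a network on a finite set $S$, with semigroup $P_t$ and Dirichlet form $\EE$. Set
\[
M=1+\log\big(\tau(S)/\min_x\tau(x)\big).
\]
The proof of the next lemma combines two classical tools. One is the resolvent estimate for holomorphic families of sectorial forms \cite[Chapters VII and IX]{Ka66}, which we reprove. The other is A.~A.~Markov's inequality: a real polynomial $p$ of degree $N$ satisfies $\max|p'|\le2N^2\max|p|/l$ on an interval of length $l$.

\begin{lemma}\label{Lstab}
There is a numerical constant $C$ such that the following holds for all $x\in S$ and $t>0$.
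\begin{enumerate}
\item[(i)] $\|\partial_tP_t(x,\cdot)\|\le CM^4/t$.
\item[(ii)] Let $(\tau,w')$ be another network, with semigroup $P'_t$ and form $\EE'$. Assume either that $|w'-w|\le\epsilon w$, or that $w'\ge w$ and $\EE'\le(1+\epsilon)\EE$. Then $\|P'_t(x,\cdot)-P_t(x,\cdot)\|\le C\epsilon M^4$.
\item[(iii)] Let $(\tau^\eta,w^\eta)$ be holomorphic in a neighborhood of the disc $|\eta|\le1/40$, and a network for real $\eta$. Assume that $|\tau^\eta-\tau|\le\tau/10$ and $|w^\eta-w|\le w/10$ on this disc. Then $\|\partial_\eta^iP_t^\eta(x,\cdot)\|\le CM^4$ for $i=1,2$ and $0\le\eta\le1/160$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a family $(\tau^\xi,w^\xi)$ that is holomorphic in a neighborhood of the disc $|\xi|\le1$ and is a network for $\xi\in[0,1]$. Assume that on this disc, for all complex $f$,
\begin{equation}\label{form}
|\tau^\xi-\tau|\le\tau/10,\qquad|\EE^\xi(f)-\EE(f)|\le\EE(f)/10 .
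\end{equation}
Define the generator $L^\xi$ by the usual formula, and let $|\cdot|_2$ be the norm of $\ell^2(\tau)$. For $\lambda\neq0$ with $|\arg\lambda|\le3\pi/4$,
\[
\Big|\sum_y\tau^\xi(y)\overline{f(y)}\,(\lambda-L^\xi)f(y)\Big|=\Big|\lambda\sum_y\tau^\xi(y)|f(y)|^2+\EE^\xi(f)\Big|\ge\Big(\cos\frac{3\pi}8-\frac1{10}\Big)|\lambda|\,|f|_2^2 .
\]
Hence $(\lambda-L^\xi)^{-1}$ exists and has norm at most $4/|\lambda|$ on $\ell^2(\tau)$. Integrate $e^{\lambda t}(\lambda-L^\xi)^{-1}$ along the contour made of the two rays $\arg\lambda=\pm3\pi/4$, $|\lambda|\ge1/t$, and the arc $|\lambda|=1/t$, $|\arg\lambda|\le3\pi/4$. This shows that the norm of $e^{tL^\xi}$ is bounded by a numerical constant.

Let $f:S\to[-1,1]$ and $\psi(\xi)=e^{tL^\xi}f(x)$. We have just seen that $|\psi|\le Ce^{M/2}$ on the unit disc. On $[0,1]$ we have $|\psi|\le1$, since $e^{tL^\xi}$ is a Markov operator there. By Cauchy's estimates, a Taylor polynomial $p$ of $\psi$ of degree at most $CM$ satisfies $|\psi-p|\le1$ for $|\xi|\le1/2$. Then $|p|\le2$ on $[0,1/2]$. Apply Markov's inequality twice to $p$, and Cauchy's estimates to $\psi-p$. This gives
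\[
|\psi'|+|\psi''|\le CM^4\quad\text{on }[0,1/4].
\]
Taking the supremum over $f$ turns this into a bound on the $\ell^1$ norms of the first two derivatives of $e^{tL^\xi}(x,\cdot)$.

For (i), take $\tau^\xi=\tau$ and $w^\xi=(1+\xi/10)w$. For (iii), take $\eta=\xi/40$. For (ii), we may assume that $\epsilon\le1/40$. Take $\tau^\xi=\tau$ and $w^\xi=w+\xi(w'-w)/(10\epsilon)$. Under either hypothesis this is a network for $\xi\in[0,1]$, it satisfies \eqref{form}, and it equals $(\tau,w')$ at $\xi=10\epsilon\le1/4$.
\end{proof}

\end{document}
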